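\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm I}
\newcommand{\nn}{\mathrm n}
\newcommand{\ww}{\mathrm w}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
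\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\title[Steady flow past an elastic body with large data]{Existence for arbitrarily large data in a steady 3D Fluid-Structure Interaction problem between a Navier--Stokes fluid and an incompressible elastic body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the steady three-dimensional Navier--Stokes flow past a star-shaped, incompressible, second-gradient elastic body clamped to a rigid core. We prove that the coupled system has a solution with no restriction on the size of the loads, the viscosity or the stiffness. The total hydrodynamic force can be prescribed arbitrarily. For materials of limited extensibility, one can prescribe instead an arbitrary velocity at infinity. The body may undergo large deformations and frictionless self-contact, and it does not interpenetrate. The proof combines a dilation inequality for the elastic equation with a new estimate for the fluid: between walls at rest, the stress is bounded independently of the width and of the shape of the gaps.
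\end{abstract}

\maketitle

\section{Introduction}

A soft body held in a viscous stream is deformed by the flow, and its new shape determines the region where the flow takes place. The steady states of this system solve a Fluid-Structure Interaction (FSI) problem with a free interface. In this work the body is incompressible and is clamped to a rigid support in its interior. The fluid fills the rest of $\RR^3$ and obeys the Navier--Stokes equations.

For a rigid body, Leray \cite{Le} proved in 1933 that a steady flow exists at every Reynolds number. Our goal is to obtain such a theorem for an elastic body.

The existence theory for steady FSI with a bulk solid is perturbative. Grandmont \cite{Gr} treated small forces in a bounded domain; see also \cite{Su}. Galdi and Kyed \cite{GK} solved the exterior problem studied here for a St Venant--Kirchhoff body and a small velocity at infinity; see also \cite{BGK}. The sensitivity analysis of \cite{WW} is also set in the regime of small data. So is the shape calculus of Calisti, Lucardesi and Scheid \cite{CLS}, which is our starting point and from which we take the incompressible body with a rigid core. Recent results for thin structures need small forces \cite{MM} or a large stiffness \cite{MNPTW}. Large data have been reached for rigid bodies mounted on springs \cite{BGG,BGP}. To our knowledge, no existence theorem without smallness was available for a bulk elastic body in a steady viscous flow.

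Large data require a suitable model for the solid. Linear elasticity does not prevent interpenetration. In classical finite elasticity, the existence of weak solutions to the equilibrium equations is open even for dead loads \cite{Ba}. We therefore use an energy with a second-gradient term, as is done for statics in \cite{HK,PH} and for unsteady FSI in \cite{BKS,KMT}. Self-contact is described by a measure, following Palmer and Healey \cite{PH}.

The first issue is the \emph{a priori bound}. A steady solid does not move, so the energy balance of the fluid says nothing about the deformation. The fluid load is not conservative either, so there is no energy to minimize. We test the elastic equation with the generator of the dilations $\eta\mapsto\eta(t\,\cdot)/t$, $t<1$. They preserve incompressibility and clamping, open every contact, and decrease the second-gradient energy at a fixed rate. These dilations are Alexander's trick \cite{Al}. In elasticity they underlie the Pohozaev-type identity used by Knops and Stuart \cite{KS} to prove uniqueness.

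The second issue is the \emph{degeneration of the fluid domain}. When the body nearly touches itself, the constants in the usual pressure estimates blow up. Narrow gaps have been studied in detail between convex rigid particles, see e.g.\ \cite{AKKY,LX}. In particular, \cite{AKKY} shows that the stress stays bounded between two circular cylinders with the no-slip condition, and raises the question for other shapes. Theorem \ref{thm:stress} below gives such a bound for the three-dimensional Navier--Stokes equations and gaps of arbitrary shape. Its proof uses Widman's hole-filling technique \cite{Wi} and a De Giorgi iteration on the level sets of the Bernoulli function. These level sets play a central role, for a different purpose, in \cite{KPR}.

Section \ref{sec:model} presents the model. Section \ref{sec:exist} states the main result, Theorem \ref{thm:main}, and proves it by a fixed point procedure. The stress estimate is proved in Section \ref{sec:gap}, and a technical lemma in the Appendix.

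\section{A three-dimensional FSI model with self-contact}\label{sec:model}

\subsection{Notations}
For matrices we write $A:B=A_{ij}B_{ij}$ and $|A|^2=A:A$, and $\cof A$ is the cofactor matrix. The norms of $L^q$ and $W^{k,q}$ are $\|\cdot\|_q$ and $\|\cdot\|_{k,q}$, and $[\cdot]_\alpha$ is the H\"older seminorm. Open balls are denoted by $B(y,t)$, with $B_t=B(0,t)$. We write $y=(y',y_3)\in\RR^2\times\RR$. The positive constants $C$ and $c$ may change from line to line.

\subsection{The Fluid-Structure Interaction model}
Let $\omega\subset\subset D_0\subset\RR^3$ be bounded $C^2$ domains containing the origin. We assume that both are \emph{strictly star-shaped} with respect to it, that is, $x\cdot n>0$ on their boundaries. The rigid core is $\omega$, and the reference configuration of the elastic body is $\Omega_0=D_0\setminus\overline\omega$. We set $\Gamma_0=\partial D_0$ and extend its outer unit normal $n_0$ continuously to $\overline{D_0}$.

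Let $q>6$ and $\alpha=1-3/q>1/2$. We define
\[
X=\{\phi\in W^{2,q}(D_0)^3:\phi=0\text{ in }\omega\},\qquad
Y=\{f\in W^{1,q}(D_0):f=0\text{ in }\omega\}.
\]
A deformation is a map $\eta\in\id+X\subset C^{1,\alpha}(\overline{D_0})^3$. With it we associate
\[
F=\nabla\eta,\qquad J=\det F,\qquad \nn_\eta=(\cof F)n_0,\qquad \cL_\eta\phi=\cof F:\nabla\phi .
\]
The operator $\cL_\eta:X\to Y$ is the derivative of $J$. The set of \emph{contact pairs} is
\[
\cC_\eta=\{(x,\hat x)\in\overline{D_0}\times\overline{D_0}:x\ne\hat x,\ \eta(x)=\eta(\hat x)\},
\]
and $\Gamma_c$ is its projection on the first factor.

\subsubsection{Fluid equations}
The fluid has viscosity $\nu>0$ and occupies $\Omega_F=\RR^3\setminus\eta(\overline{D_0})$. Its velocity and pressure satisfy
\begin{equation}\label{eq:NS}
\left\{\begin{aligned}
-\nu\Delta u+(u\cdot\nabla)u+\nabla p=0,\quad \dv u&=0&&\text{in }\Omega_F,\\
u&=0&&\text{on }\partial\Omega_F,\\
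u(y)&\to u_\infty&&\text{as }|y|\to\infty .
\end{aligned}\right.
\end{equation}
Its stress tensor is $\varsigma=\nu(\nabla u+\nabla u^\top)-p\Id$.

\subsubsection{Structure equations}
The body is subject to the constraint $J=1$ and to a volume force $g$. Its stored energy is
\[
\int_{\Omega_0}W(F)+H(\eta),\qquad H(\eta)=\frac1q\int_{\Omega_0}\kappa(F)|\nabla^2\eta|^q .
\]
Here $W\in C^1(\cO)$ and $\kappa\in C^2(\cO)$, where $\cO=\{F\in\RR^{3\times3}:|F|<\Lambda\}$ and $\sqrt3<\Lambda\le\infty$. We assume that, for some $\kappa_0>0$ and $0\le\beta<q-1$,
\begin{equation}\label{eq:H1}
\kappa(F)\ge\kappa_0,\qquad |DW(F)|\le C\kappa(F)^{1/q}(1+|F|)^\beta ,
\end{equation}
and that
\begin{equation}\label{eq:H2}
\text{either}\quad\Lambda=\infty\text{ and }q>12,\qquad\text{or}\quad\Lambda<\infty\text{ and }\kappa(F)\ge\kappa_0(\Lambda-|F|)^{-q}.
\end{equation}
In the second case we speak of \emph{limited extensibility}. The derivative of $H$ is
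\begin{equation}\label{eq:Hprime}
H'(\eta)\phi=\int_{\Omega_0}\kappa(F)|\nabla^2\eta|^{q-2}\nabla^2\eta:\nabla^2\phi+\frac1q\int_{\Omega_0}|\nabla^2\eta|^qD\kappa(F):\nabla\phi .
\end{equation}

\begin{ex}
The first case covers the neo-Hookean, Mooney--Rivlin and St Venant--Kirchhoff energies, with any constant $\kappa>0$. The second covers Gent's energy $W=-a\log(\Lambda^2-|F|^2)$ with $\kappa=\varepsilon(\Lambda^2-|F|^2)^{-q}$, for any $a,\varepsilon>0$.
\end{ex}

\subsubsection{Full FSI coupled system}
\begin{defn}\label{def:state}
A \emph{steady state} is a quadruple $(\eta,u,p,u_\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] The map $\eta\in\id+X$ is injective in $D_0$, with $J=1$ and $|F|<\Lambda$ in $\overline{D_0}$.
\item[(ii)] The pair $(u,p)$ is smooth in $\Omega_F$ and solves \eqref{eq:NS}. The extension of $u$ by zero is Lipschitz in $\RR^3$, $\nabla u\in L^2$, and $p$ is bounded. Both $\nabla u$ and $p$ extend continuously to $\overline{\Omega_F}\setminus\eta(\Gamma_c)$. The pressure is normalized by $\inf_{\Omega_F}p=0$.
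\item[(iii)] There are $s\in Y^*$ and a finite measure $\mu\ge0$ on $\cC_\eta$ such that, for all $\phi\in X$,
\begin{multline}\label{eq:balance}
H'(\eta)\phi-\langle s,\cL_\eta\phi\rangle+\int\nn_\eta(x)\cdot\big(\phi(x)-\phi(\hat x)\big)\,d\mu(x,\hat x)\\
=\int_{\Omega_0}\big(g\cdot\phi-DW(F):\nabla\phi\big)+\int_{\Gamma_0\setminus\Gamma_c}(\varsigma\circ\eta)\nn_\eta\cdot\phi .
\end{multline}
\end{enumerate}
Its \emph{hydrodynamic force} is the vector $\int_{\Gamma_0\setminus\Gamma_c}(\varsigma\circ\eta)\nn_\eta$.
\end{defn}

\begin{rem}
The multiplier $s$ is the pressure in the solid. The contact forces given by $\mu$ are normal and obey the law of action and reaction. Since $\inf p=0$, the condition $\mu\ge0$ says that the contact pressure is nowhere lower than the lowest pressure in the fluid. Thus the touching surfaces do not adhere. Without contact, \eqref{eq:balance} is the usual elastic equation with continuity of the forces across the whole interface.
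\end{rem}

\section{Existence result for the FSI problem with large data}\label{sec:exist}

\begin{thm}\label{thm:main}
Let $\omega$ and $D_0$ be as in Section \ref{sec:model}, and assume \eqref{eq:H1}--\eqref{eq:H2}. Let $\nu>0$ and $g\in L^1(\Omega_0)^3$ be arbitrary.
\begin{enumerate}
\item[(D)] For every $\cD\in\RR^3$ there exists a steady state with hydrodynamic force $\cD$.
\item[(V)] If $\Lambda<\infty$, then for every $u_\infty\in\RR^3$ there exists a steady state with velocity $u_\infty$ at infinity.
\end{enumerate}
\end{thm}

Case (D) describes a body towed without rotation of its core. The velocity is then an unknown, as in Weinberger's theory of steady fall \cite{We}. Case (V) is the counterpart of Leray's theorem. We do not claim uniqueness, and we do not treat (V) when $\Lambda=\infty$. The two cases are proved together.

\subsection{Preliminaries}

The first lemma collects known facts about self-contact (compare \cite{PH}).

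\begin{lem}\label{lem:geom}
Let $\cK$ be a bounded subset of $\id+X$ on which $J\ge1/2$. There is $\rho>0$ such that
\begin{equation}\label{eq:locinj}
|\eta(x)-\eta(\hat x)|\ge\rho|x-\hat x|\qquad\text{for }\eta\in\cK\text{ and }|x-\hat x|\le2\rho .
\end{equation}
Let $\eta$ be a $C^1$ limit of maps of $\cK$ which are injective in $D_0$. Then $\eta$ is injective in $D_0$. If $(x,\hat x)\in\cC_\eta$, then $x,\hat x\in\Gamma_0$, and the vectors $\nn_\eta(x)$ and $\nn_\eta(\hat x)$ have opposite directions. The set $\Gamma_c$ is compact, and each $x\in\Gamma_c$ has a unique partner $\hat x$, which depends continuously on $x$.
\end{lem}

\begin{proof}
The maps of $\cK$ have extensions bounded in $C^{1,\alpha}$, and $F^{-1}$ is uniformly bounded. Taylor's formula gives \eqref{eq:locinj}. If $\eta_j\to\eta$ in $C^1$ and $x\in D_0$, the image under $\eta_j$ of a given neighbourhood of $x$ contains a fixed ball around $\eta(x)$ for large $j$. Hence $\eta$ is injective in $D_0$.

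For a contact pair, the images of small disjoint neighbourhoods of $x$ and $\hat x$, intersected with $D_0$, are disjoint. Their tangent cones at $\eta(x)$ are $\RR^3$ for an interior point, and a half-space with outer normal $\nn_\eta$ for a boundary point. So they are opposite half-spaces, and there is no third preimage. Finally, $\cC_\eta$ is compact by \eqref{eq:locinj}.
\end{proof}

The next lemma is proved in the Appendix.

\begin{lem}\label{lem:inverse}
Let $\cK$ be as in Lemma \ref{lem:geom}. For all $\eta\in\cK$ and $f\in Y$ there is $\phi\in X$ with $\cL_\eta\phi=f$ and $\|\phi\|_{2,q}\le C\|f\|_{1,q}$, where $C$ is independent of $\eta$ and $f$.
\end{lem}

We also need the local regularity theory of the Stokes system (see \cite{GM,CD}). Let $U_t=B_t$, or let $U_t=B_t\cap\{y_3>\varphi(y')\}$ with $\varphi(0)=0$, $|\nabla\varphi|\le1/100$ and $[\nabla\varphi]_{1/4}\le1$. Let $(v,\pi)\in H^1\times L^2$ solve $-\nu\Delta v+\nabla\pi=f$ and $\dv v=0$ in $U_1$, with $v=0$ on the graph in the second case. Then, on $U_t$ with $t<1$, the quantity $C(\|\nabla v\|_2+\|f\|_l)$ bounds $\nabla v$ in $L^{3l/(3-l)}$ if $6/5\le l<3$. If $3<l\le4$, it bounds $\nabla v$, and $\pi$ up to a constant, in $C^{0,1-3/l}$.

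Take $f=-(b\cdot\nabla)v$ with $b\in L^4(U_1)$. Each application lowers $1/l$ by up to $1/12$, so finitely many steps give
\begin{equation}\label{eq:reg}
\|\nabla v\|_{C^{0,1/4}(U_{1/2})}+[\pi]_{1/4,U_{1/2}}\le C\|\nabla v\|_{L^2(U_1)},
\end{equation}
where $C$ depends only on $\nu$ and on a bound for $\|b\|_4$. In the interior case, if $b$ is bounded in $C^1$, Schauder estimates also give $|\nabla\pi(0)|\le C\|\nabla v\|_{L^2(B_1)}$.

\subsection{Resolution of the fluid problem}\label{sec:fluid}

Let $S$ be the closure of a bounded open set of class $C^1$, with outer normal $n$, and let $0<r\le1$. For $z\in\partial S$, the \emph{coordinates at $z$} are orthonormal coordinates with origin $z$ and $e_3=n(z)$. We say that $S$ is \emph{$r$-thick} if, in the coordinates at each $z\in\partial S$, the boundary contains the graph of a function $\varphi$ on $\{|y'|<r\}$ such that
\[
\varphi(0)=0,\qquad[\nabla\varphi]_{1/4}\le r^{-1/4},\qquad
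\{|y'|<r,\ \varphi(y')-r<y_3<\varphi(y')\}\subset\operatorname{int}S .
\]
This condition allows different parts of $S$ to be arbitrarily close to each other. The local width of the complement is measured by
\[
\ww(y)=\inf\{t>0:\ n(z)\cdot n(\hat z)\le0\text{ for some }z,\hat z\in\partial S\cap B(y,t)\}.
\]
The function $\ww$ is positive and $1$-Lipschitz, and $\ww\ge d:=\dist(\cdot,S)$.

\begin{thm}\label{thm:stress}
Let $S\subset B_{L-2}$ be $r$-thick, with $\Omega=B_L\setminus S$ connected, and let $\tau\in[0,1]$. Suppose that $u\in H^1(B_{L+1})^3$ vanishes in $S$, that
\[
-\nu\Delta u+\tau(u\cdot\nabla)u+\nabla p=0,\qquad\dv u=0\qquad\text{in }B_{L+1}\setminus S,
\]
and that $\|\nabla u\|_2\le K$ and $\|u\|_{L^6(B(y,1))}\le K$ for all $y\in B_L$. Then
\begin{equation}\label{eq:stress}
\sup_\Omega|\nabla u|+\osc_\Omega p\le C(r^{-3/2}+L),
\end{equation}
where $C$ depends only on $\nu$ and $K$. Moreover, there are $C',\gamma'>0$ depending only on $\nu,K,r,L$ such that
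\begin{equation}\label{eq:film}
|\nabla u|\le C'\ww^{\gamma'}\ \text{ in }\Omega,\qquad
\inf_\Omega p\ge\inf_{\Omega\cap\{\ww\ge t\}}p-C't^{\gamma'}\ \text{ for }0<t\le1 .
\end{equation}
\end{thm}

The proof is given in Section \ref{sec:gap}. We now apply this result to a truncated fluid problem. Set
\[
\cI=\{\eta\in\id+X:\ \eta\text{ is injective},\ |F|<\Lambda\text{ and }|J-1|\le1/2\text{ in }\overline{D_0}\}.
\]
Let $\eta\in\cI$, $S=\eta(\overline{D_0})$ and $R\ge\max|\eta|+4$. The complement of $S$ is connected by the Jordan--Brouwer theorem. Let $\cV$ be the space of divergence free fields $v\in H^1(B_R)^3$ which vanish in $S$ and are equal on $\partial B_R$ to a constant vector $v_\infty$. Every vector occurs as some $v_\infty$. Since $\omega\subset S$,
\begin{equation}\label{eq:sob}
|\omega|^{1/6}|v_\infty|\le\|v-v_\infty\|_6\le C\|\nabla v\|_2\qquad\text{for }v\in\cV .
\end{equation}
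Let $\cZ$ be the space of divergence free fields in $L^4(B_R)^3$. For $b\in\cZ$, in case (D), we look for $u\in\cV$ such that
\begin{equation}\label{eq:oseen}
\nu\int_{B_R}\nabla u:\nabla v+\int_{B_R}(b\cdot\nabla)u\cdot(v-v_\infty)=\cD\cdot v_\infty\qquad\text{for all }v\in\cV .
\end{equation}
In case (V) we prescribe $u_\infty$ and use only test fields with $v_\infty=0$, so that the right-hand side is zero.

We have $\int(b\cdot\nabla)v\cdot(v-v_\infty)=0$ on $\cV$. In both cases the Lax--Milgram lemma therefore gives a unique solution $u=u(\eta,b)$. Its gradient and its pressure are continuous up to $\partial S$ by \eqref{eq:reg}. We normalize $\int_{\Gamma_0}p\circ\eta=0$ and define the traction
\[
T=T(\eta,b)=(\varsigma\circ\eta)\nn_\eta\in C(\Gamma_0)^3 .
\]
Integration by parts shows that the test fields with $v_\infty\neq0$ in case (D) express exactly the condition $\int_{\Gamma_0}T=\cD$.

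\begin{lem}\label{lem:cont}
Fix $R$. Let $\eta_j,\eta\in\cI$, with $\eta_j\rightharpoonup\eta$ in $W^{2,q}$, and let $b_j\rightharpoonup b$ in $\cZ$. Then $u(\eta_j,b_j)\to u(\eta,b)$ in $L^4$, and $T(\eta_j,b_j)\to T(\eta,b)$ uniformly.
\end{lem}

\begin{proof}
The solutions $u_j$ are bounded in $H^1$, hence precompact in $L^4$. As $\eta$ is an embedding, the fluid domains are images of the limit domain under diffeomorphisms which tend to the identity in $C^{1,1/4}$. So $p_j$ is bounded in $L^2$, and \eqref{eq:reg} bounds $(\nabla u_j,p_j)$ in $C^{0,1/4}$ near the interface. Write $(b_j\cdot\nabla)u_j=\dv(u_j\otimes b_j)$. Every subsequential limit then solves the equations for $(\eta,b)$, with the same boundary conditions and normalization, and with the same total force in case (D). Uniqueness concludes the proof.
\end{proof}

From now on $b=\tau u$ with $\tau\in[0,1]$, so that $u$ solves the equations of Theorem \ref{thm:stress}.

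\begin{lem}\label{lem:dirichlet}
If $b=\tau u(\eta,b)$, then $\|\nabla u\|_2\le C$, with $C$ independent of $\eta\in\cI$, $R$ and $\tau$.
\end{lem}

\begin{proof}
In case (D) we have $\nu\|\nabla u\|_2^2=\cD\cdot u_\infty$, and \eqref{eq:sob} gives the result.

In case (V) we check that the Leray--Hopf argument is uniform in $\eta$. Since $|F|<\Lambda<\infty$ and $J\ge1/2$, the set $S$ lies in a fixed ball, and $|S\cap B(z,t)|\ge ct^3$ for $z\in S$ and $t\le1$. Let $w\in H^1(\RR^3)^3$ vanish in $S$. Poincar\'e's inequality in the balls $B(y,2^{1-i}d(y))$, $i\ge0$, shows that $|w|/d$ is bounded on $\{0<d<1\}$ by a constant times the maximal function of $|\nabla w|$ (see \cite{Ha}). Hence
\begin{equation}\label{eq:hardy}
\|w/d\|_{L^2(\{0<d<1\})}\le C\|\nabla w\|_2 .
\end{equation}
For $\varepsilon>0$, a logarithmic cut-off of the regularized distance to $S$ gives $\xi\in C_c^\infty(\{d<1\})$ with $\xi=1$ near $S$, $|\xi|+|\nabla\xi|\le\varepsilon/d$ outside $S$, and $\|\xi\|_{C^2}\le C_\varepsilon$. The constant does not depend on $S$; see \cite[Section III.6]{Ga}.

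Put $a=\frac12\curl(\xi\,u_\infty\times y)$. Then $a=u_\infty$ near $S$ and $|a|\le C\varepsilon/d$. Testing with $w=u-u_\infty+a$ and using \eqref{eq:hardy}, we get
\begin{align*}
\nu\|\nabla w\|_2^2&=\nu\int\nabla a:\nabla w+\tau\int((u_\infty-a)\cdot\nabla)a\cdot w-\tau\int(w\cdot\nabla)w\cdot a\\
&\le C_\varepsilon\|\nabla w\|_2+C\varepsilon\|\nabla w\|_2^2 .
\end{align*}
It remains to fix $\varepsilon$ small.
\end{proof}

We introduce the load and the dilation field
\[
\cF(\phi)=\int_{\Omega_0}\big(g\cdot\phi-DW(F):\nabla\phi\big)+\int_{\Gamma_0}T\cdot\phi,\qquad
\phi_\eta(x)=F(x)x-\eta(x).
\]
Note that $\phi_\eta\in W^{1,q}(D_0)^3$ and $\nabla\phi_\eta=(x\cdot\nabla)F$. The next lemma shows that the work of the load on this field is of lower order than $H$.

\begin{lem}\label{lem:load}
There are $q_0\in(0,q)$ and $C_0>0$, independent of $\eta\in\cI$, $R$ and $\tau$, such that $b=\tau u(\eta,b)$ implies
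\[
\|T\|_\infty+|\cF(\phi_\eta)|\le C_0N^{q_0},\qquad\text{where }N=1+H(\eta)^{1/q}.
\]
\end{lem}

\begin{proof}
Let $P=\max|F|\ge\sqrt3$. By Morrey's inequality and $J\ge1/2$,
\[
P+[F]_\alpha\le CN,\qquad|F^{-1}|\le CP^2,\qquad|\eta|+|\phi_\eta|\le CP .
\]
We claim that $S$ is $r$-thick with $r=c_1P^{-2}(NP^2)^{-1/\alpha}$, for a small constant $c_1$. Near $x_0\in\Gamma_0$, parametrize $\overline{D_0}$ by a $C^2$ chart $\Psi$ defined on a half-ball, with $\Psi(0)=x_0$ and bounds independent of $x_0$. Let $A=\nabla(\eta\circ\Psi)(0)$, so that $|A^{-1}|\le CP^2$. The map
\[
f(y)=r^{-1}\big(\eta\circ\Psi(rA^{-1}y)-\eta(x_0)\big)
\]
is defined on a half-ball of radius $10$. It satisfies $f(0)=0$, $\nabla f(0)=\Id$ and $[\nabla f]_\alpha\le Cr^\alpha NP^{2+2\alpha}=Cc_1^\alpha$. For small $c_1$ it is thus close to the identity in $C^{1,\alpha}$. The image of the flat part contains the required graph, and the image of the half-ball contains the layer below it. This proves the claim.

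By Lemma \ref{lem:dirichlet} and \eqref{eq:sob}, Theorem \ref{thm:stress} applies with a fixed $K$ and with $L=\max|\eta|+3$. Since $|\nn_\eta|\le CP^2$,
\[
\|T\|_\infty(1+\|\phi_\eta\|_\infty)\le CP^3(r^{-3/2}+P)\le CP^6(NP^2)^{3/(2\alpha)} .
\]
If $\Lambda=\infty$, then $\alpha>3/4$ and this is at most $CN^{12}$. If $\Lambda<\infty$, it is at most $CN^3$. By \eqref{eq:H1}, the volume terms of $\cF(\phi_\eta)$ are bounded by $CN^{\beta+1}$. In each case all the exponents are smaller than $q$.
\end{proof}

\subsection{Fixed point procedure}\label{sec:fixed}

Choose $H_*>0$ so large that
\begin{equation}\label{eq:Hstar}
C_0(1+H_*^{1/q})^{q_0}<(q-3)H_* ,
\end{equation}
and set
\[
\cK=\{\eta\in\id+X:\ \max|F|<\Lambda,\ \max|J-1|\le1/2,\ H(\eta)\le H_*\}.
\]
This set is bounded in $W^{2,q}$. On $\cK$ the gradient $F$ stays in a fixed compact subset of $\cO$. Indeed, if $\Lambda<\infty$, then $\log(\Lambda-|F|)$ is bounded in $W^{1,q}$ by \eqref{eq:H2}. Take $\rho$ from Lemma \ref{lem:geom} and let
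\[
\cP=\{(x,\hat x)\in\overline{D_0}\times\overline{D_0}:|x-\hat x|\ge\rho\}.
\]
For small $\delta>0$ we define the bounded open subset of $\id+X$
\[
\cU_\delta=\Big\{\eta\in\cK:\ H(\eta)<H_*,\ \max|J-1|<\tfrac12,\ \min_{\cP}|\eta(x)-\eta(\hat x)|>\delta\Big\}.
\]
It contains the identity. By \eqref{eq:locinj}, its weak closure is contained in $\cI$.

We take $R=1/\delta$ and penalize both constraints, by setting
\[
s_\delta=\frac{1-J}{\delta|x|^4}\ \text{ in }\Omega_0,\qquad
d\mu_\delta=\delta^{-8}\big(2\delta-|\eta(x)-\eta(\hat x)|\big)_+dx\,d\hat x\ \text{ on }\cP .
\]
For $\tau\in[0,1]$, the approximate problem is to find $(\eta,b)\in\overline{\cU_\delta}\times\cZ$ such that $b=\tau u(\eta,b)$ and, for all $\phi\in X$,
\begin{equation}\label{eq:pen}
H'(\eta)\phi-\int_{\Omega_0}s_\delta\,\cL_\eta\phi+\int_\cP\nn_\eta(x)\cdot\big(\phi(x)-\phi(\hat x)\big)\,d\mu_\delta=\tau\cF(\phi).
\end{equation}

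\begin{prop}\label{prop:apriori}
There are $c_2,\delta_0>0$ such that, for $\delta<\delta_0$ and $\tau\in[0,1]$, every solution of the approximate problem satisfies
\begin{equation}\label{eq:poho}
(q-3)H(\eta)+\frac1{2\delta}\int_{\Omega_0}\frac{(J-1)^2}{|x|^4}+c_2\,\mu_\delta(\cP)\le\tau C_0N^{q_0}.
\end{equation}
Moreover, $\eta\notin\partial\cU_\delta$.
\end{prop}

\begin{proof}
The field $\phi_\eta$ need not belong to $X$, so we use difference quotients. For $0<t<1$ let $\eta_t(x)=\eta(tx)/t$. Since $\omega$ and $D_0$ are star-shaped, $\eta_t\in\id+X$. We test \eqref{eq:pen} with
\[
\phi^t=\frac{\eta-\eta_t}{1-t}=\frac1{1-t}\int_t^1\lambda^{-2}\phi_\eta(\lambda\,\cdot)\,d\lambda\in X .
\]
As $t\uparrow1$, $\phi^t\to\phi_\eta$ in $W^{1,q}$, hence uniformly. All the terms except $H'(\eta)\phi^t$ therefore converge to their values at $\phi_\eta$.

\smallskip\noindent\textbullet\ \textit{Step 1: the second-gradient term.}
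We have $\nabla\eta_t(x)=F(tx)=:F_t(x)$ and $\nabla^2\eta_t(x)=t\nabla^2\eta(tx)$. Hence $H(\eta_t)\le t^{q-3}H(\eta)$. Let $\Xi=\kappa(F)|\nabla^2\eta|^{q-2}\nabla^2\eta$ and $q'=q/(q-1)$. Young's inequality gives
\[
\frac1q\kappa(F_t)|\nabla^2\eta_t|^q\ge\Xi:\nabla^2\eta_t-\frac1{q'}\kappa(F_t)^{-1/(q-1)}|\Xi|^{q'} .
\]
We expand $\kappa(F_t)^{-1/(q-1)}$ at $F$ by Taylor's formula, with quadratic remainder, and integrate. In view of \eqref{eq:Hprime}, this yields
\[
H(\eta_t)\ge H(\eta)+H'(\eta)(\eta_t-\eta)-C\|F_t-F\|_\infty^2 .
\]
The last term is $O((1-t)^{2\alpha})=o(1-t)$. Consequently $\liminf_{t\uparrow1}H'(\eta)\phi^t\ge(q-3)H(\eta)$.

\smallskip\noindent\textbullet\ \textit{Step 2: the volume penalty.}
We have $\cL_\eta\phi_\eta=x\cdot\nabla J$, $J=1$ on $\partial\omega$, and $\dv(x|x|^{-4})=-|x|^{-4}$. Thus
\[
-\int_{\Omega_0}s_\delta\,\cL_\eta\phi_\eta=\frac1{2\delta}\int_{\Omega_0}\frac{(J-1)^2}{|x|^4}+\frac1{2\delta}\int_{\Gamma_0}\frac{(J-1)^2}{|x|^4}\,x\cdot n_0 ,
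\]
and the boundary term is nonnegative.

\smallskip\noindent\textbullet\ \textit{Step 3: the contact penalty.}
We claim that there is $c_2>0$ such that, for small $\delta$,
\[
\nn_\eta(x)\cdot\big(\phi_\eta(x)-\phi_\eta(\hat x)\big)\ge c_2
\]
whenever $\eta\in\cK$ is injective, $(x,\hat x)\in\cP$ and $|\eta(x)-\eta(\hat x)|\le2\delta$. Otherwise, compactness in $C^1$ gives a limit map $\eta$ and a pair $(x,\hat x)\in\cC_\eta$ at which this expression is nonpositive. By Lemma \ref{lem:geom}, both points lie on $\Gamma_0$ and $\nn_\eta(x)=-\lambda\nn_\eta(\hat x)$ with $\lambda>0$. Since $F^\top\cof F=J\Id$, the expression equals
\[
J(x)\,x\cdot n_0(x)+\lambda J(\hat x)\,\hat x\cdot n_0(\hat x)>0 ,
\]
a contradiction. Steps 1--3 and Lemma \ref{lem:load} prove \eqref{eq:poho}.

\smallskip\noindent\textbullet\ \textit{Step 4: the boundary of $\cU_\delta$.}
By \eqref{eq:Hstar} and \eqref{eq:poho}, $H(\eta)\ne H_*$. Also $\|J-1\|_2^2\le C\delta$ and $[J]_\alpha\le C$, so $\max|J-1|<1/2$ for small $\delta$. Finally, suppose that $|\eta(x)-\eta(\hat x)|=\delta$ at some point of $\cP$. For $\delta<\rho^2$, \eqref{eq:locinj} forces $|x-\hat x|>2\rho$. The density of $\mu_\delta$ is then at least $\delta^{-7}/2$ on a subset of $\cP$ of measure $c\delta^6$. So $\mu_\delta(\cP)\ge c/\delta$, which contradicts \eqref{eq:poho} for small $\delta$.
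\end{proof}

\begin{prop}\label{prop:approx}
For all small $\delta$, the approximate problem with $\tau=1$ has a solution.
\end{prop}

\begin{proof}
Given $(\tau,\eta,b)$, keep the first integral of \eqref{eq:Hprime} on the left-hand side of \eqref{eq:pen}, and move all the other terms to the right. They form a linear functional $\ell$ on $C^1(\overline{D_0})^3$. By Lemma \ref{lem:cont}, $\ell$ depends continuously on $(\tau,\eta,b)\in[0,1]\times\overline{\cU_\delta}\times\cZ$, and it is bounded when $b$ is bounded. Since $X$ embeds compactly in $C^1$, the pair $(F,\ell)$ then ranges in a precompact subset of $C^0\times X^*$.

Let $\zeta\in\id+X$ be the unique solution of the strictly convex problem
\[
\int_{\Omega_0}\kappa(F)|\nabla^2\zeta|^{q-2}\nabla^2\zeta:\nabla^2\phi=\ell(\phi)\qquad\text{for all }\phi\in X .
\]
It depends continuously on $(F,\ell)\in C^0\times X^*$, because
\begin{equation}\label{eq:mono}
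(|A|^{q-2}A-|B|^{q-2}B):(A-B)\ge c|A-B|^q .
\end{equation}
Thus $\cT_\tau(\eta,b)=(\zeta,\tau u(\eta,b))$ is a compact homotopy, and its fixed points are the solutions of the approximate problem. Let $\cB$ be a large ball of $\cZ$. By Proposition \ref{prop:apriori} and Lemma \ref{lem:dirichlet}, no fixed point lies on the boundary of $\cU_\delta\times\cB$. The Leray--Schauder fixed point index of $\cT_\tau$ in this set is therefore independent of $\tau$.

By \eqref{eq:poho}, the only fixed point of $\cT_0$ is $(\id,0)$. We compute its index in a small ball, on which $\mu_\delta=0$, by two further homotopies with parameter $\lambda\in[0,1]$. First multiply $s_\delta$ by $\lambda$. Steps 1 and 2 above show that every fixed point still has $H(\eta)=0$. Having removed $s_\delta$, multiply the term containing $D\kappa$ by $\lambda$. At a fixed point, the choice $\phi=\eta-\id$ gives
\[
\int_{\Omega_0}\Big(\kappa(F)+\frac\lambda qD\kappa(F):(F-\Id)\Big)|\nabla^2\eta|^q=0 ,
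\]
so $\eta=\id$ if the ball is small enough. We arrive at the constant map $(\id,0)$. The index is $1$, and $\cT_1$ has a fixed point.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\delta_j\to0$. We denote the solutions given by Proposition \ref{prop:approx}, and the associated quantities, with an index $j$. We extract subsequences without relabelling.

\smallskip\noindent\textbullet\ \textit{Step 1: convergence of the structure.}
We have $\eta_j\rightharpoonup\eta$ in $W^{2,q}$ and $\eta_j\to\eta$ in $C^1$. By \eqref{eq:poho} and Lemma \ref{lem:geom}, $\eta$ satisfies Definition \ref{def:state}(i), and $\mu_j$ converges weakly-$*$ to a measure $\mu^1\ge0$ supported in $\cC_\eta$. By Lemma \ref{lem:load}, $T_j$ converges weakly-$*$ in $L^\infty(\Gamma_0)$ to some $T$. Equation \eqref{eq:pen} now gives $|\int s_j\cL_{\eta_j}\phi|\le C\|\phi\|_{2,q}$. By Lemma \ref{lem:inverse}, $s_j$ is bounded in $Y^*$, and so $s_j\rightharpoonup s$.

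Expanding $\det F=1$ around $F_j$, we find
\[
\cL_{\eta_j}(\eta_j-\eta)=J_j-1+\cR_j,\qquad\cR_j=F_j:\cof(F-F_j)+\det(F-F_j).
\]
The remainder is at least quadratic in $F-F_j$, so $\|\cR_j\|_{1,q}\le C\|F-F_j\|_\infty\to0$. Since $s_j(J_j-1)\le0$, it follows that
\[
\liminf_j\Big(-\int_{\Omega_0}s_j\,\cL_{\eta_j}(\eta_j-\eta)\Big)\ge0 .
\]
We test \eqref{eq:pen} with $\eta_j-\eta$, which tends to zero in $C^1$, and obtain
\[
\limsup_j\int_{\Omega_0}\kappa(F_j)|\nabla^2\eta_j|^{q-2}\nabla^2\eta_j:\nabla^2(\eta_j-\eta)\le0 .
\]
By \eqref{eq:mono}, $\eta_j\to\eta$ strongly in $W^{2,q}$. In particular $\cL_{\eta_j}\phi\to\cL_\eta\phi$ in $Y$ for each $\phi\in X$. We can thus pass to the limit in \eqref{eq:pen}. This gives \eqref{eq:balance} with $\mu^1$ in place of $\mu$, and with $\int_{\Gamma_0}T\cdot\phi$ as its last term. It remains to identify $T$.

\smallskip\noindent\textbullet\ \textit{Step 2: convergence of the fluid.}
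By the proof of Lemma \ref{lem:load}, the sets $S_j=\eta_j(\overline{D_0})$ are $r$-thick for a common $r$. For each large $L$, Theorem \ref{thm:stress} bounds $\nabla u_j$ and $p_j$ in $B_L\setminus S_j$, uniformly for large $j$. Hence $u_j$ converges locally uniformly in $\RR^3$ to a locally Lipschitz field $u$, which vanishes in $\eta(\overline{D_0})$. By interior regularity, $(u_j,p_j)$ converges locally in $\Omega_F$ to a smooth solution $(u,p)$ of the Navier--Stokes equations.

Near a point of $\eta(\Gamma_0\setminus\Gamma_c)$, and for large $j$, the boundary $\partial S_j$ is a single graph, which converges in $C^{1,1/4}$. So \eqref{eq:reg} applies there uniformly in $j$. It follows that $\nabla u$ and $p$ extend continuously to $\overline{\Omega_F}\setminus\eta(\Gamma_c)$, and that
\begin{equation}\label{eq:conv}
(\nabla u_j,p_j)(y_j)\to(\nabla u,p)(y)\qquad\text{if }y_j\notin\operatorname{int}S_j\text{ and }y_j\to y\notin\eta(\Gamma_c).
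\end{equation}
In particular $T=(\varsigma\circ\eta)\nn_\eta$ on $\Gamma_0\setminus\Gamma_c$.

By Lemma \ref{lem:dirichlet} and \eqref{eq:sob}, the vectors $(u_j)_\infty$ converge to some $u_\infty$, which is the prescribed one in case (V). Moreover $\nabla u\in L^2(\RR^3)$ and $u-u_\infty\in L^6(\RR^3)$. For a solution with these two properties outside a ball, $u-u_\infty$ and $\nabla u$ tend to zero and $p$ tends to a constant, uniformly at infinity \cite[Theorem X.5.1]{Ga}. Thus $\nabla u$ and $p$ are bounded.

We subtract the constant $\inf_{\Omega_F}p$ from $p$ and from every $p_j$, and we modify $T$ and $T_j$ accordingly. By Piola's identity, $\int_{\Gamma_0}\nn_\eta\cdot\phi=\int_{\Omega_0}\cL_\eta\phi$ and $\int_{\Gamma_0}\nn_\eta=0$. So this only changes $s$ by a constant, and it does not change the total force. Definition \ref{def:state}(ii) now holds.

\smallskip\noindent\textbullet\ \textit{Step 3: the traction on $\Gamma_c$ is a nonnegative pressure.}
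Let $\ww_j$ be the width function of $S_j$. For $(x,\hat x)\in\cC_\eta$, the points $\eta_j(x)$ and $\eta_j(\hat x)$ have the same limit, and the normals there become opposite. Hence $\ww_j(y_j)\to0$ whenever $y_j\to y\in\eta(\Gamma_c)$. By \eqref{eq:film}, $\nabla u_j\circ\eta_j\to0$ on $\Gamma_c$.

For the same reason, points with $\ww_j\ge t>0$ cannot accumulate on $\eta(\Gamma_c)$. Then \eqref{eq:conv}, the inequality $p\ge0$ and \eqref{eq:film} give
\[
\liminf_j\inf_{B_L\setminus S_j}p_j\ge-C't^{\gamma'}\qquad\text{for every }t\in(0,1].
\]
Let $\pi$ be the weak-$*$ limit of $p_j\circ\eta_j$ in $L^\infty(\Gamma_0)$. We conclude that $\pi\ge0$ and that $T=-\pi\nn_\eta$ a.e.\ on $\Gamma_c$.

\smallskip\noindent\textbullet\ \textit{Step 4: action and reaction.}
Assume $\Gamma_c\neq\emptyset$, and let $O_t$ be the $t$-neighbourhood of $\eta(\Gamma_c)$. It is covered by $Ct^{-2}$ balls of radius $2t$ centred on $\eta(\Gamma_c)$. In each of them, $\eta(D_0)$ contains all the points at distance more than $Ct^{1+\alpha}$ from the common tangent plane at the centre. Therefore
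\[
\limsup_j|O_t\setminus S_j|\le|O_t\setminus\eta(D_0)|\le Ct^{1+\alpha}.
\]
Let $\chi_t=(1-\dist(\cdot,\eta(\Gamma_c))/t)_+$ and $\Psi\in C^1(\RR^3)^3$. Both $\varsigma_j$ and $\dv\varsigma_j=(u_j\cdot\nabla)u_j$ are uniformly bounded in $B_L\setminus S_j$. The divergence theorem gives
\[
\Big|\int_{\Gamma_0}T_j\cdot(\chi_t\Psi)\circ\eta_j\Big|\le\frac Ct|O_t\setminus S_j| .
\]
Letting $j\to\infty$ and then $t\to0$, we get $\int_{\Gamma_c}\pi\,\nn_\eta\cdot\Psi\circ\eta=0$.

The map $\eta$ is two-to-one on $\Gamma_c$, with opposite normals and with area element $|\nn_\eta|$. As $\Psi$ is arbitrary, the area formula shows that $\pi(x)=\pi(\hat x)$ a.e.\ on $\Gamma_c$. A second use of it gives
\[
-\int_{\Gamma_c}T\cdot\phi=\frac12\int_{\Gamma_c}\pi(x)\,\nn_\eta(x)\cdot\big(\phi(x)-\phi(\hat x)\big)\,d\Gamma_0(x).
\]
Let $\mu^2\ge0$ be the image of the measure $\frac12\pi\,d\Gamma_0$ on $\Gamma_c$ under $x\mapsto(x,\hat x)$. Then \eqref{eq:balance} holds with $\mu=\mu^1+\mu^2$. Finally $\int_{\Gamma_c}T=0$, so in case (D) the hydrodynamic force is $\int_{\Gamma_0}T=\cD$. \qed

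\section{Uniform stress estimate in narrow gaps}\label{sec:gap}

In this section we prove Theorem \ref{thm:stress}. Constants depend only on $\nu$ and $K$. In terms of the Bernoulli function $\Phi=p+\tau|u|^2/2$, the momentum equation reads
\begin{equation}\label{eq:rot}
-\nu\Delta u+\tau\curl u\times u+\nabla\Phi=0 .
\end{equation}
The nonlinear term disappears when we test with a scalar multiple of $u$. On the \emph{outer shell} $\{L-1\le|y|<L\}$, the interior estimates in unit balls give $|\nabla\Phi|\le C$.

We replace $u$ and $p$ by $ru(r\,\cdot)$ and $r^2p(r\,\cdot)$, and keep the same names for the rescaled functions and sets. The equations are unchanged and $S$ is now $1$-thick. Both $\|\nabla u\|_2$ and the norms of $u$ in $L^6(B(y,1))$, $y\in\Omega$, are at most $K_r=r^{1/2}K\le K$. The oscillation of $\Phi$ on the outer shell is at most $CLr^2$.

\subsection{Local geometry and local estimates}

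\begin{lem}\label{lem:sheets}
There is an absolute constant $a_0\in(0,1)$ with the following property. In the coordinates at any $z\in\partial S$, the cylinder $Z=\{|y'|<a_0,\ |y_3|<a_0\}$ satisfies
\[
Z\setminus S=Z\cap\{\varphi(y')<y_3<\psi(y')\},
\]
where either $\psi\equiv+\infty$, or $\psi>\varphi$, the graph of $\psi$ lies in $\partial S$ and $[\nabla\psi]_{1/4}\le2$. The graphs have slope at most $1/100$ and cover $Z\cap\partial S$. The normal $n$ points upwards on the first one and downwards on the second.
\end{lem}

\begin{proof}
Let $\hat z\in\partial S$ with $t=|\hat z-z|$ small, and let $\varepsilon=|n(\hat z)\times e_3|$. Move a distance $t^{4/5}$ along the boundary patch through $\hat z$, in the tangent direction of steepest descent. The height of the point reached above the graph of $\varphi$ is at most $Ct-\varepsilon t^{4/5}$. This point is not interior to $S$, so its height is nonnegative. Hence $\varepsilon\le Ct^{1/5}$.

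For small $a_0$, each point of $Z\cap\partial S$ therefore lies on a graph over $\{|y'|<a_0\}$ which is contained in $\partial S$ and has the stated bounds. The interior of $S$ contains a layer of height $10a_0$ below this graph if $n$ points upwards, and above it otherwise. Two graphs with the same orientation coincide, since otherwise one would enter the layer of the other. For the same reason, a downward graph $\psi$ satisfies $\psi\ge\varphi$. Equality at a point is impossible because $\partial S$ is of class $C^1$.
\end{proof}

Set $h=\min(\ww,a_0/10)$. For $y\in\Omega$ we define the cells
\[
Q(y)=B(y,h(y)/4)\setminus S,\qquad Q^*(y)=B(y,h(y)/2)\setminus S ,
\]
and the quantities
\[
G(y)=h(y)^{-3/2}\|\nabla u\|_{L^2(Q^*(y))},\qquad V=G+\frac{|u|}h,\qquad M=\sup_\Omega V+\osc_\Omega\Phi .
\]
By \eqref{eq:reg}, $\nabla u$ and $\Phi$ are continuous in $\overline\Omega$. As $h$ has a positive minimum, $M$ is finite. Our aim is to bound $M$ independently of this minimum.

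Suppose that $B(y,h(y))$ contains a point $z\in\partial S$. By the definition of $\ww$, it does not meet the graph of $\psi$ in the coordinates at $z$. For $t\le h(y)$ we thus have $B(y,t)\setminus S=B(y,t)\cap\{y_3>\varphi\}$, and this set is star-shaped with respect to $y+\frac t2e_3$. Each cell therefore meets at most one wall. Since $h$ is $1$-Lipschitz, we also have the following two properties.
\begin{enumerate}
\item[(P1)] Any point of $Q^*(y)$ can be reached from $y_0=y$ in nine steps $y_{i+1}\in Q(y_i)$, all inside $Q^*(y)$. Indeed, it is joined to $y$ in $Q^*(y)$ by a path of length at most $h(y)$, along which $h\ge h(y)/2$.
\item[(P2)] If $Q^*(y)\subset A^*$ for all $y\in A$, then $\int_AG^2\le C\int_{A^*}|\nabla u|^2$. This follows from Fubini's theorem, because $x\in Q^*(y)$ implies $h(y)\ge2h(x)/3$ and $|x-y|<h(x)$.
\end{enumerate}

\begin{lem}\label{lem:cell}
At every $y\in\Omega$,
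\begin{gather}
\sup_{Q(y)}|\nabla u|+\osc_{Q(y)}\Phi+\min(d,h)|\nabla\Phi|\le CG,\qquad h\sup_{Q(y)}|u|\le C,\label{eq:cell1}\\
|u|\,|\nabla\Phi|\le CGV,\label{eq:cell2}\\
V\le Ch^{-3/2}\big(\|\nabla u\|_{L^2(Q^*(y))}+\|u\|_{L^6(Q^*(y))}\big).\label{eq:cell3}
\end{gather}
\end{lem}

\begin{proof}
Cover the connected set $Q(y)$ by a bounded number of balls of radius comparable to $h$. We choose them so that their doubles lie in $B(y,h/2)$ and are either disjoint from $S$ or centred on $\partial S$. After rescaling to unit size, the drift $\tau u$ has $L^6$ norm at most $Ch^{1/2}K$. So \eqref{eq:reg} gives $\sup_Q|\nabla u|+\osc_Qp\le CG$. It follows that
\[
\sup_Q|u|\le ChG+Ch^{-1/2}\|u\|_{L^6(Q)}\le Ch^{-1/2}.
\]
This proves \eqref{eq:cell3} and the bound on $h|u|$. It also gives $|\nabla|u|^2|\le CG/h$ in $Q$, and hence the bound on $\osc_Q\Phi$.

In the ball of centre $y$ and radius $\min(d,h/4)$, the rescaled drift is now bounded in $C^1$. The interior estimate for $\nabla p$ completes the proof of \eqref{eq:cell1}. If $d<h/4$, integration from the nearest boundary point gives $|u|\le CdG$, while $|\nabla\Phi|\le CG/d$. If $d\ge h/4$, then $|\nabla\Phi|\le CG/h$. In both cases \eqref{eq:cell2} follows.
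\end{proof}

\subsection{Decay in the gaps}

A gap of width $h$ keeps a comparable width over a length much greater than $h$. We use this range of scales to gain a power of $h$.

\begin{lem}\label{lem:decay}
There is $\gamma>0$ such that $V\le Ch^\gamma M$ in $\Omega$.
\end{lem}

\begin{proof}
Fix $y\in\Omega$ and write $h=h(y)$. Since $V\le M$, we may assume that $h$ is small, so that $h=\ww(y)$.

\smallskip\noindent\textbullet\ \textit{Step 1: shape of the gap.}
The ball $B(y,2h)$ contains $z,\hat z\in\partial S$ with $n(z)\cdot n(\hat z)\le0$. In the coordinates at $z$, the function $\psi$ of Lemma \ref{lem:sheets} is therefore finite. Let $\vartheta=\psi-\varphi>0$. The bound on the slopes gives $\vartheta(x')/3\le\ww(x)\le\vartheta(x')$ for $x\in Z\setminus S$ near the origin. Taking $x=y$, we find $0.9h\le\vartheta(0)\le3.1h$.

We use the inequality $0<\vartheta(x')\le\vartheta(0)+\nabla\vartheta(0)\cdot x'+C|x'|^{5/4}$ on the circle $|x'|=h^{4/5}$. It yields $|\nabla\vartheta(0)|\le Ch^{1/5}$. Hence, with $\ell=ch^{4/5}$ and $c$ small,
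\[
h/2\le\vartheta(x')\le4h,\qquad h/6\le h(x)\le4h\qquad\text{for }x\in\Sigma_\ell,
\]
where $\Sigma_t=\{|x'|<t,\ \varphi(x')<x_3<\psi(x')\}$. Define
\[
e(t)=\int_{\Sigma_t}|\nabla u|^2,\qquad\widetilde G(x')^2=h^{-3}\int_{Z\cap\{|\xi'-x'|<2h\}}|\nabla u(\xi)|^2\,d\xi .
\]
Let $\overline\Phi(x')$ be the value of $\Phi$ at the midpoint of the vertical segment of $\Sigma_\ell$ over $x'$. This segment is covered by a bounded number of cells centred on it, and $G\le C\widetilde G(x')$ along it. At the midpoint, $d\ge ch$. So \eqref{eq:cell1} gives
\begin{equation}\label{eq:vertical}
|\nabla u(x)|+|\Phi(x)-\overline\Phi(x')|+h|\nabla\overline\Phi(x')|\le C\widetilde G(x')\qquad\text{in }\Sigma_\ell .
\end{equation}

\smallskip\noindent\textbullet\ \textit{Step 2: hole filling.}
Let $4h\le t\le\ell/4$. Choose $\chi(x')$ equal to $1$ for $|x'|\le2t$ and to $0$ for $|x'|\ge3t$, with $|\nabla\chi|\le C/t$. Let $k$ be the mean of $\overline\Phi$ over the planar annulus $A'=\{2t<|x'|<3t\}$. Testing \eqref{eq:rot} with $\chi^2u$ in $\Sigma_{3t}$ gives
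\[
\nu\int\chi^2|\nabla u|^2\le2\int\chi|u|\,|\nabla\chi|\,\big(\nu|\nabla u|+|\Phi-k|\big).
\]
By Poincar\'e's inequality on vertical segments, $\|\chi u\|_2\le4h\|\chi\nabla u\|_2$. Therefore
\begin{equation}\label{eq:cacc}
e(t)\le C\frac{h^2}{t^2}\int_{\Sigma_{3t}\setminus\Sigma_{2t}}\big(|\nabla u|^2+|\Phi-k|^2\big).
\end{equation}
The integrand is at most $CM^2$ and the volume is at most $Ct^2h$. So $e(\ell/4)\le Ch^3M^2$.

On the other hand, \eqref{eq:vertical} and Poincar\'e's inequality in $A'$ give
\[
\int_{\Sigma_{3t}\setminus\Sigma_{2t}}|\Phi-k|^2\le Ch\,\frac{t^2}{h^2}\int_{A'}\widetilde G^2\le C\frac{t^2}{h^2}\big(e(4t)-e(t)\big).
\]
By \eqref{eq:cacc}, $e(t)\le C(e(4t)-e(t))$, that is, $e(t)\le\frac C{C+1}e(4t)$. We iterate this between the scales $4h$ and $\ell/4$, whose ratio is of order $h^{1/5}$. For some $\gamma>0$ we obtain $e(4h)\le Ch^{3+2\gamma}M^2$.

Since $|y'|<2h$, this means that $\widetilde G(y')\le Ch^\gamma M$. Integrating \eqref{eq:vertical} vertically from the wall gives $|u(y)|\le Ch\widetilde G(y')$. Hence $V(y)\le C\widetilde G(y')$, and the lemma follows.
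\end{proof}

Set $\sigma=\gamma/(\gamma+3/2)$. By taking a geometric mean, Lemma \ref{lem:decay} shows that for any $E\ge0$,
\begin{equation}\label{eq:interp}
V(y)\le h(y)^{-3/2}E\quad\Longrightarrow\quad V(y)\le CM^{1-\sigma}E^\sigma .
\end{equation}
The width no longer appears in this bound.

\subsection{Level sets of the Bernoulli function}

For $k\in\RR$ let
\[
A_k=\{y\in\Omega:\Phi(y)>k\},\qquad\cE(k)=\int_{A_k}|\nabla u|^2,\qquad m(k)=\sup_{A_k}V ,
\]
with $m(k)=0$ if $A_k$ is empty.

\begin{lem}\label{lem:DG}
If $\Phi\le k$ on the outer shell, then
\[
\sup_\Omega\Phi\le k+Cm(k)+CM^{1-\sigma}\cE(k)^{\sigma/2}.
\]
The same holds with $-\Phi$ in place of $\Phi$ throughout.
\end{lem}

\begin{proof}
We first show that, for a large constant $C_1$ and $\lambda=C_1m(k)$,
\begin{equation}\label{eq:step}
\cE(k+3\lambda)\le\tfrac12\cE(k),\qquad m(k+3\lambda)\le CM^{1-\sigma}\cE(k)^{\sigma/2}.
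\end{equation}
This is trivial if $m(k)=0$, so assume $m(k)>0$. Points of $A_k$ do not belong to the outer shell, so their cells lie in $\Omega$. By \eqref{eq:cell1}, $\Phi$ varies by at most $Cm(k)$ on $Q(y)$ when $y\in A_k$. Induction along the chain in (P1) shows, for $C_1$ large, that
\begin{equation}\label{eq:incl}
Q^*(y)\subset A_{k'}\qquad\text{whenever }k'\ge k\text{ and }y\in A_{k'+\lambda}.
\end{equation}

Let $\theta$ be the function equal to $0$ below $k+\lambda$, to $1$ above $k+2\lambda$, and affine in between. By \eqref{eq:cell2}, \eqref{eq:incl} and (P2),
\begin{equation}\label{eq:comm}
\int_\Omega|u|^2|\nabla\theta(\Phi)|^2\le\frac{Cm(k)^2}{\lambda^2}\int_{A_{k+\lambda}}G^2\le\frac C{C_1^2}\cE(k)\le\frac14\cE(k),
\end{equation}
after increasing $C_1$.

By \eqref{eq:cell2}, the field $\theta(\Phi)u$ has a bounded gradient. It is continuous in $\overline\Omega$ and vanishes on $\partial\Omega$, so it belongs to $H_0^1(\Omega)^3$. The same is true of $\Theta(\Phi)u$, where $\Theta(t)=\int_k^tl\,\theta'(l)\,dl$. Testing \eqref{eq:rot} with $\theta(\Phi)u$, we find that the pressure drops out:
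\[
\nu\int_\Omega\nabla u:\nabla(\theta(\Phi)u)=\int_\Omega\Phi\,\theta'(\Phi)\,u\cdot\nabla\Phi=\int_\Omega\dv(\Theta(\Phi)u)=0 .
\]
With \eqref{eq:comm} and the Cauchy--Schwarz inequality, this gives $\int\theta(\Phi)|\nabla u|^2\le\cE(k)/2$. The first part of \eqref{eq:step} follows.

Next, extend $\theta(\Phi)u$ by zero. Sobolev's inequality in $\RR^3$ and \eqref{eq:comm} give $\|u\|_{L^6(A_{k+2\lambda})}\le C\cE(k)^{1/2}$. By \eqref{eq:incl} and \eqref{eq:cell3}, we get $V\le Ch^{-3/2}\cE(k)^{1/2}$ on $A_{k+3\lambda}$. Now \eqref{eq:interp} proves the second part of \eqref{eq:step}.

Set $k_0=k$ and $k_{i+1}=k_i+3C_1m(k_i)$. By \eqref{eq:step},
\[
m(k_{i+1})\le CM^{1-\sigma}\big(2^{-i}\cE(k)\big)^{\sigma/2}.
\]
So $k_i$ increases to a limit $k_\infty\le k+Cm(k)+CM^{1-\sigma}\cE(k)^{\sigma/2}$, and $m(k_\infty)=0$. By \eqref{eq:cell1}, $\nabla\Phi=0$ on $A_{k_\infty}$. The function $(\Phi-k_\infty)_+$ is therefore constant in the connected set $\Omega$. It vanishes on the outer shell, so $\Phi\le k_\infty$. The argument for $-\Phi$ is identical.
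\end{proof}

\subsection{Proof of Theorem \ref{thm:stress}}

By \eqref{eq:cell3} and \eqref{eq:interp}, $\sup_\Omega V\le CM^{1-\sigma}K_r^\sigma$. We apply Lemma \ref{lem:DG} to $\Phi$ and to $-\Phi$, starting from their suprema on the outer shell. Since $\cE\le K_r^2$, we obtain
\[
M\le CLr^2+CM^{1-\sigma}K_r^\sigma .
\]
As $M$ is finite, Young's inequality gives $M\le C(Lr^2+r^{1/2})$. By \eqref{eq:cell1}, $|\nabla u|+|u|^2\le CV$, and so $\sup|\nabla u|+\osc p\le CM$. Returning to the original variables divides this bound by $r^2$, which proves \eqref{eq:stress}.

We now work in the original variables and let $C'$ depend also on $r$ and $L$. Lemma \ref{lem:decay} gives $|\nabla u|+|u|^2\le C'\ww^\gamma$. For $0<t\le1$, the set $\Omega\cap\{\ww\ge t\}$ contains the outer shell. Let $k$ be the supremum of $-\Phi$ on this set. On $\{-\Phi>k\}$ we have $\ww<t$, so the corresponding quantities $m$ and $\cE^{1/2}$ are at most $C't^\gamma$. By Lemma \ref{lem:DG},
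\[
\inf_\Omega\Phi\ge\inf_{\Omega\cap\{\ww\ge t\}}\Phi-C't^{\gamma\sigma}.
\]
Finally, $\Phi\ge p$ everywhere, and $p\ge\Phi-C't^\gamma$ where $\ww<t$. Since $\ww\le2L$ in $\Omega$, both parts of \eqref{eq:film} hold with $\gamma'=\gamma\sigma$. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:inverse}}

Fix a ball $B\supset\overline{D_0}$. Extend $f\in Y$ to a function with compact support and zero mean in $B$, by a linear operator which is bounded in both $L^q$ and $W^{1,q}$. On functions with zero mean, Bogovskii's right inverse of the divergence in $B\setminus\overline\omega$ is bounded from $L^q$ to $W_0^{1,q}$ and from $W_0^{1,q}$ to $W_0^{2,q}$ \cite[Section III.3]{Ga}. We thus obtain $v\in X$, depending linearly on $f$, with
\[
\dv v=f,\qquad\|v\|_{1,q}\le C\|f\|_q,\qquad\|v\|_{2,q}\le C\|f\|_{1,q}.
\]

Let $\eta\in\cK$ and let $\varepsilon>0$ be small. Extension and mollification give a smooth map $\tilde\eta$ with
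\[
\|\tilde\eta-\eta\|_{C^1}\le\varepsilon,\qquad\|\tilde\eta\|_{2,q}\le C,\qquad\|\tilde\eta\|_{C^3}\le C_\varepsilon ,
\]
uniformly on $\cK$. The matrix $A=(\cof\nabla\tilde\eta)^{-\top}$ is bounded by $C$ in the algebra $W^{1,q}$, and by $C_\varepsilon$ in $C^2$. Put $\phi=Av\in X$. By Piola's identity, $\cof\nabla\tilde\eta:\nabla\phi=\dv v=f$. Hence
\[
\cL_\eta\phi=f+\cR f,\qquad\cR f=(\cof F-\cof\nabla\tilde\eta):\nabla\phi\in Y .
\]
We have $\|\cR f\|_q\le C\varepsilon\|f\|_q$. The product rule, followed by interpolation of $C^1$ between $W^{1,q}$ and $W^{2,q}$, gives
\[
\|\nabla\cR f\|_q\le C\varepsilon\|v\|_{2,q}+C_\varepsilon\|v\|_{C^1}\le C\varepsilon\|\nabla f\|_q+C_\varepsilon\|f\|_q .
\]
Fix $\varepsilon$ so that $C\varepsilon\le1/4$. For the equivalent norm $\|\nabla f\|_q+4C_\varepsilon\|f\|_q$ on $Y$, the operator $\cR$ has norm at most $1/2$. So $f\mapsto f+\cR f$ is invertible on $Y$, with a bound independent of $\eta$. Since $\|\phi\|_{2,q}\le C_\varepsilon\|f\|_{1,q}$, the lemma follows. \qed

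\end{document}
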